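\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PT}{\mathcal{PT}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Optical lattices with exceptional points of arbitrary order in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hermitian lattice with a real energy spectrum can sustain a bound state in the continuum that is also an exceptional point. Here we show that one amplifying and one lossy waveguide, in a chain with static positive couplings, suffice to place Jordan chains of any finite number $m\geq2$ of normalizable states at any finite set of energies inside the band. The spectrum remains exactly the band, and the norm of the propagator grows like $t^{2m-1}$. The same energies and orders are also obtained with invisible defects. We prove that order $m$ requires a defect tail of amplitude at least $(2m-1)\sin q_0/|n|$, where $q_0$ is the Bloch wave number, and that this constant is optimal at the band center. Finally, infinite order is impossible with real couplings and finitely many amplifying or lossy sites, but it is reached with a single imaginary coupling. The growth is then of the form $\exp(C\sqrt t)$, the fastest that a real spectrum allows when the non-Hermitian region is finite.
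\end{abstract}

\maketitle

\section{Introduction}

Gain and loss turn an array of coupled waveguides into a non-Hermitian system, whose Hamiltonian may fail to be diagonalizable even when all its energies are real \cite{Bender,Heiss}. Such an exceptional point (EP) can lie inside the continuous spectrum, where its eigenvector is a bound state in the continuum (BIC) of von Neumann-Wigner type \cite{vNW}. Longhi and Della Valle obtained EPs of this kind in tight-binding lattices by a double Darboux transformation \cite{LDV}. Their defects are invisible, the spectrum is real, and the amplitude of the BIC grows linearly with the propagation distance $t$. The Jordan chain, however, contains only one normalizable state. The lattices also need complex couplings, which are approximated by a fast longitudinal modulation. The simplest of them was also studied in Ref.~\cite{L14}, and its BIC was later reproduced with real couplings by adding two auxiliary sites \cite{L16}.

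Longer chains are known in other settings. For the continuous Schr\"odinger equation, Darboux transformations give EPs of arbitrary multiplicity at the edge of the continuum \cite{AS}. They also give invisible defects with BICs, by a method that extends to longer chains \cite{CJP}. In stacked resonators, several BICs can be merged into an EP of any order by asymmetric loss \cite{Canos}, and orders two and three have been observed \cite{Wu}. There the EP belongs to a lossy block of modes that is decoupled from radiation, and a connected nearest-neighbor chain has no such compact block. For Hermitian lattices, the smallest $1/n$ potential that supports one BIC is known at every energy \cite{Liu,CLL}. To our knowledge, it has not been determined which orders a lattice with a real spectrum can sustain, how much non-Hermiticity they need, or how the order constrains the defect.

In this work we answer these questions. The main result is that all finite orders, at any finite set of energies, are realized with static positive couplings and only two non-Hermitian sites, which is the minimum number. We also give a lower bound on the defect tail that is linear in the order, and a lattice with an EP of infinite order.

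The paper is organized as follows. In Sec.~II the lattices with one gain-loss pair are synthesized and a closed-form example is given. Section~III treats invisible defects. Section~IV derives the bound on the tail and shows that it is sharp at the band center. Infinite order is discussed in Sec.~V, and Sec.~VI contains the conclusions. Technical steps are proved in four Appendices.

\section{Tight-binding lattices with a single gain-loss pair}

We consider $i\partial_t\psi=\cH\psi$ on $\ell^2(\mathbb Z)$, with
\begin{equation}
(\cH\psi)_n=\kappa_n\psi_{n-1}+\kappa_{n+1}\psi_{n+1}+V_n\psi_n .
\end{equation}
Throughout, $\kappa_n\neq0$, and $\kappa_n\to1$, $V_n\to0$ as $|n|\to\infty$. The spectrum then consists of the band $[-2,2]$ and possibly of isolated eigenvalues. We write $E=z+1/z$ with $|z|\leq1$, so that the upper rim of the band is $z=e^{-iq}$, $0<q<\pi$. The elements of $(E-\cH)^{-1}$ are denoted by $G_{nn'}(E)$.

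Two normalizable solutions with the same energy have zero Wronskian, so a BIC at $E_0\in(-2,2)$ is unique up to a factor. We call \emph{order} of $E_0$ the largest number $m$ of nonzero \emph{normalizable} states with
\begin{equation}
(\cH-E_0)\omega^{(0)}=0,\quad(\cH-E_0)\omega^{(k)}=\omega^{(k-1)},
\label{chain}
\end{equation}
where $1\leq k<m$. This count is stricter than that of Ref.~\cite{LDV}, which includes a non-normalizable associated function. The lattices of that work have $m=1$, as follows from Eq.~(\ref{weighted}) below.

With real couplings, one non-Hermitian site cannot give $m\geq2$. The power is then monotonic in $t$, whereas the norm of $e^{-it\cH}\omega^{(1)}$ diverges for both signs of $t$. We now show that two sites are enough.

\subsection{Lattice synthesis}

Let distinct energies $E_1,\dots,E_p\in(-2,2)$ and integers $m_j\geq1$ be given, with $L=\sum_jm_j\geq2$. We set $y=\beta(E-b)$, and choose $\beta>0$ and $b\in(-2,2)$ such that
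\begin{equation}
y_j\equiv\beta(E_j-b)=\cos\theta_j,\qquad\sum_jm_j\theta_j\in\pi\mathbb Z,
\label{quant}
\end{equation}
with $0<\theta_j<\pi$. This is always possible. For even $L$, fix $\beta<1/4$ and move $b$ from $\min E_j$ to $\max E_j$; the sum $\sum m_j\arcsin y_j$ passes through zero. For odd $L$, fix $b<\min E_j$ and increase $\beta$ from zero; the same sum passes through $\pi/2$ before any $y_j$ reaches $1$.

We introduce the commuting matrices
\begin{equation}
K=\begin{pmatrix}1&-y\\y&-1\end{pmatrix},\quad T_j=(1-y_jy)I-\sin\theta_j\,K,
\end{equation}
for which $\det T_j=(y-y_j)^2$, and define
\begin{equation}
\begin{pmatrix}U\\W\end{pmatrix}=\prod_jT_j^{m_j}\begin{pmatrix}1\\az\end{pmatrix},\qquad h=\frac UW .
\label{UW}
\end{equation}
The parameter $a\in(0,1)$ is chosen so that
\begin{equation}
\frac{2a}{1+a^2}<\beta(2-|b|),\qquad W|_{z=\pm1}\neq0 .
\label{acond}
\end{equation}
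The second condition excludes at most two values of $a$, because the $T_j$ are invertible at $E=\pm2$.

Let $\zeta_j=y_j/(1+\sin\theta_j)\in(-1,1)$. Direct multiplication gives
\begin{equation}
B_jT_jB_j^{-1}=\begin{pmatrix}0&y-y_j\\y_j-y&2(1-y_jy)\end{pmatrix},
\label{conj}
\end{equation}
where $B_j=\left(\begin{smallmatrix}1&-\zeta_j\\-\zeta_j&1\end{smallmatrix}\right)$. In the variable $u=(h-\zeta_j)/(1-\zeta_jh)$, each factor $T_j$ therefore acts as $u\to u'$ with
\begin{equation}
-\frac1{u'}=u+2y_j-\frac{2\sin^2\theta_j}{y-y_j}.
\label{step}
\end{equation}
This is a boundary step of the classical Schur-Nevanlinna algorithm, chosen here so that it commutes with $K$. It preserves the property $\Im h>0$ for $\Im E>0$, which the seed $1/(az)$ has.

As $E\to\infty$, $-T_j/y$ tends to a rotation by $\theta_j$. By Eq.~(\ref{quant}) the product of these rotations is $\pm I$, so $h$ has a pole at infinity. Since $h$ preserves the upper half plane, $h=E/\gamma+O(1)$ with $\gamma>0$, and
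\begin{equation}
M(E)\equiv\gamma h=E-v-\int\frac{d\sigma(x)}{E-x},
\end{equation}
with $v$ real and $\sigma$ a positive measure of compact, infinite support. Such a measure determines a unique semi-infinite Hermitian lattice $J$ on the sites $n\geq2$, with positive couplings, through the continued fraction \cite{Teschl}
\begin{equation}
M=E-v-\cfrac{\kappa_2^2}{E-V_2-\cfrac{\kappa_3^2}{E-V_3-\cdots}} .
\end{equation}
We complete the lattice by mirror reflection, $\kappa_{1-n}=\kappa_n$ and $V_{-n}=V_n$ for $n\geq2$, and by the three central sites
\begin{equation}
V_0=b,\quad V_{\pm1}=v\pm i\gamma,\quad\kappa_0=\kappa_1=g\equiv\sqrt{\gamma/\beta}.
\end{equation}
The result is $\PT$ symmetric, with gain at $n=1$ and loss at $n=-1$. Three-site defects of this type between uniform arms were studied in Refs.~\cite{L14,GGH}.

\subsection{Lattice properties}

The synthesized lattice has the following properties.

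(i) $\kappa_n-1$ and $V_n$ are $O(1/|n|)$.

(ii) The spectrum is exactly $[-2,2]$.

(iii) Each $E_j$ has order exactly $m_j$.

(iv) With $m=\max_jm_j$, there are $C_1,C_2>0$ such that
\begin{equation}
C_1t^{2m-1}\leq\|e^{-it\cH}\|\leq C_2t^{2m-1},\qquad t\geq1 .
\label{growth}
\end{equation}

Property (i) is proved in Appendix~A. For the others, we eliminate the two arms. This reduces $E-\cH$ to a tridiagonal $3\times3$ matrix with diagonal $(M+i\gamma,\,E-b,\,M-i\gamma)$, off-diagonal entries $-g$, and determinant
\begin{equation}
D=(E-b)(M^2+\gamma^2)-2g^2M=\frac{\gamma^2Q(U,W)}{\beta W^2}.
\end{equation}
Here $Q(U,W)=y(U^2+W^2)-2UW$. For a column vector $X$ one has $Q(X)=\det[X,KX]$. Since $T_j$ commutes with $K$, it multiplies $Q$ by $\det T_j$. Hence, with $\Pi=\prod_j(y-y_j)^{m_j}$,
\begin{gather}
D=\frac{\gamma^2\,\Pi^2\,Q_0}{\beta W^2},\label{D}\\
Q_0=(1+a^2z^2)\left[y-\frac{2}{az+(az)^{-1}}\right].
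\end{gather}
Thus the synthesis adds zeros to $D$ at the $E_j$ and nowhere else. Indeed, $Q_0$ has no zeros for $0<|z|\leq1$. For $\Im z<0$ the bracket has a positive imaginary part, the case $\Im z>0$ follows by conjugation, and for real $z$ the bracket is nonzero by Eq.~(\ref{acond}).

On the upper rim the $T_j$ are real, so $\Im(UW^*)=a\Pi^2\sin q$. This shows that $W\neq0$ inside the band, except possibly at the $E_j$. At $E_j$ we apply the factors $T_j$ last. By Eq.~(\ref{conj}), $T_j$ is there diagonalizable, with a real kernel and with range spanned by $(\zeta_j,1)^T$. The vector on which it acts has a nonreal ratio of components. Hence $W\neq0$ and $h=\zeta_j$ at $E_j$. Since $h$ is rational in $z$, the measure $\sigma$ consists of finitely many atoms outside the band and of
\begin{equation}
d\sigma=\frac{\gamma a\,\Pi^2\sin q}{\pi|W|^2}\,dx,\qquad x=2\cos q .
\label{density}
\end{equation}

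To prove (ii), let $\psi$ be a normalizable solution at an energy $E$ off the band. If $E$ is not an atom of $\sigma$, then $D(E)\neq0$ forces $\psi=0$. If it is an atom, the equations in the arms are solvable only for $\psi_{\pm1}=0$. Then $(E-b)\psi_0=0$, and again $\psi=0$.

To prove (iii), consider the vector $\Psi(E)$ with
\begin{equation}
\Psi_0=M^2+\gamma^2,\qquad\Psi_{\pm1}=g(M\pm i\gamma),
\end{equation}
continued into the arms by $\Psi_{\pm1}\kappa_2(E-J)^{-1}|2\rangle$ and mirror reflection. It satisfies
\begin{equation}
(E-\cH)\Psi(E)=D(E)|0\rangle .
\label{Psi}
\end{equation}
Near $E_j$, both $D$ and the density (\ref{density}) vanish to order exactly $2m_j$, while $\Psi_1=g\gamma(\zeta_j+i)\neq0$ at $E_j$. As shown in Appendix~A, the first $m_j$ Taylor coefficients of $\Psi$ then form a normalizable chain, and no longer chain exists.

Finally,
\begin{equation}
G_{00}=\frac{\Psi_0}{D}=\frac{\beta(U^2+W^2)}{\Pi^2Q_0}
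\label{G00}
\end{equation}
is rational in $z$ and has a pole of order exactly $2m_j$ at $E_j$. Property (iv) is derived from this in Appendix~C.

\subsection{A simple lattice with a second-order chain}

Let $E_1=0$, $m_1=2$, $b=0$, $\beta=1$ and $a=1/2$. Then
\begin{equation}
M=\frac{5E(E-z)}{4E+(E^2-4)z},\qquad\gamma=g^2=\frac52 .
\end{equation}
The two steps (\ref{step}) both read $h\to-1/(h-2/E)$ and can be carried out with Eq.~(\ref{atom}) of Appendix~A. The first adds an atom of weight $1$ to a uniform arm, and $\tau$ takes the values $l+1$. The second adds an atom of weight $4$ to the resulting arm, extended by one site, and $\tau$ takes the values $1+4\sum_{i\leq l}i^2=R_l/3$, where $R_l=(2l+3)(2l^2+1)$. One obtains $V_{\pm1}=\pm5i/2$, $V_n=0$ otherwise, $\kappa_0^2=\kappa_1^2=5/2$, and for $l\geq1$
\begin{equation}
\kappa_{2l}^2=\frac{(l+1)R_{l-1}}{lR_l},\quad\kappa_{2l+1}^2=\frac{lR_{l+1}}{(l+1)R_l}.
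\end{equation}
Thus $\kappa_2^2,\kappa_3^2,\kappa_4^2,\ldots=2/5,\,21/10,\,5/14,\ldots$. These couplings are positive and can be set by the waveguide spacings.

Equation (\ref{G00}) gives $G_{00}\simeq4i/E^4$ on the upper rim near $E=0$. For excitation of the central waveguide, the residue formula of Appendix~C yields
\begin{equation}
\psi_0(t)=-\tfrac23t^3+O(t^2).
\end{equation}
The power therefore grows like $t^6$, to be compared with $t^2$ in Ref.~\cite{LDV}, and no longitudinal modulation is involved.

\section{Invisible lattices}

If complex couplings are allowed, the same energies and orders can be combined with invisibility. We use a Darboux transformation with a matrix eigenvalue, due to Sakhnovich and coworkers \cite{Sakh} and related to positon solutions \cite{SM}. This section is the lattice counterpart of the confluent chains indicated in Ref.~\cite{CJP}. The additional information is the exact order and growth law.

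Let $u_n$ be the column of the $L$ numbers
\begin{equation}
u_n^{(j,k)}=\frac1{k!}\,\partial_E^k\cos(nq)\big|_{E=E_j},\quad0\leq k<m_j,
\end{equation}
where $E=2\cos q$. Then $u_{n+1}+u_{n-1}=Au_n$, where $A$ is a direct sum of lower triangular Jordan blocks. Let $\Lambda$ have ones on the antidiagonal of each block and zeros elsewhere. For real $\lambda$ we define
\begin{equation}
S_0=i\lambda\Lambda+\tfrac12u_0u_0^T,\qquad S_n-S_{n-1}=u_nu_n^T .
\end{equation}
Each $\det S_n$ is a polynomial of degree $L$ in $\lambda$. Hence all the $S_n$ are invertible, except for countably many values of $\lambda$, which we avoid. With $\phi_n=S_{n-1}^{-1}u_n$, $\alpha_n=u_{n-1}^T\phi_n$ and $r_n=\det S_n/\det S_{n-1}$, the lattice is
\begin{equation}
\kappa_n=\frac{\sqrt{r_n}}{\sqrt{r_{n-1}}},\qquad V_n=\alpha_{n+1}-\alpha_n .
\label{inv}
\end{equation}
From $S_{-n-1}=-S_n^*$ one gets $r_{-n}=1/r_n^*$ and $V_{-n}=V_n^*$. We choose the roots so that $\sqrt{r_{-n}}=1/(\sqrt{r_n})^*$ and $\sqrt{r_n}\to1$, which makes the lattice $\PT$ symmetric.

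Appendix~B shows that this lattice has properties (i)--(iv) of Sec.~II~B. It also shows that, for every $E\neq E_j$, there are solutions with $\psi_nz^{\mp n}\to1$ at \emph{both} ends. The reflection therefore vanishes and the transmission amplitude equals one. The case $L=1$ is the construction of Ref.~\cite{LDV}.

\section{Order of the exceptional point and decay of the defect}

\subsection{A lower bound on the defect}

We measure the tail of an arbitrary lattice by
\begin{equation}
c=\limsup_{|n|\to\infty}|n|\,\big(2|\kappa_n-1|+|V_n|\big).
\end{equation}
If $E_0=2\cos q_0$ has order at least $m\geq1$, then
\begin{equation}
c\geq(2m-1)\sin q_0 .
\label{bound}
\end{equation}
The parameters may be complex, and the spectrum need not be real. In particular, the decay in property (i) cannot be improved to $o(1/|n|)$, and infinite order requires $c=\infty$. For $m=1$ and $E_0=0$, Eq.~(\ref{bound}) agrees with the optimal constant for real potentials \cite{Liu,CLL}.

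To prove it we may assume $c<\infty$. The first step, given in Appendix~D, is that each associated function forces one more power of decay on the BIC $\omega=\omega^{(0)}$:
\begin{equation}
\sum_n|n|^{2m-2}|\omega_n|^2<\infty .
\label{weighted}
\end{equation}
The second step is a complex version of the Pr\"ufer estimate \cite{KLS}. The vector $Y_n=(\omega_n,\kappa_n\omega_{n-1})^T$ obeys
\begin{equation}
Y_{n+1}=\begin{pmatrix}\kappa_{n+1}^{-1}&0\\0&\kappa_{n+1}\end{pmatrix}\!\begin{pmatrix}1&-V_n\\0&1\end{pmatrix}\!\begin{pmatrix}E_0&-1\\1&0\end{pmatrix}Y_n .
\end{equation}
In the coordinates $\xi=(Y^{(1)}-Y^{(2)}\cos q_0,\;Y^{(2)}\sin q_0)^T$, the last matrix is a rotation. The product of the first two is $I+(\kappa_{n+1}-1)K_1+V_nK_2+O(n^{-2})$, with
\begin{equation}
K_1=\begin{pmatrix}-1&-2\cot q_0\\0&1\end{pmatrix},\;\;K_2=\frac{-1}{\sin q_0}\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
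For a unit vector $\xi$, the Cauchy-Schwarz inequality gives $|\xi^\dagger K_1\xi|\leq1/\sin q_0$ and $|\xi^\dagger K_2\xi|\leq1/(2\sin q_0)$. Hence
\begin{equation}
\left|\ln\frac{\|\xi_{n+1}\|}{\|\xi_n\|}\right|\leq\frac{2|\kappa_{n+1}-1|+|V_n|}{2\sin q_0}+O(n^{-2}).
\label{pruefer}
\end{equation}
Summation yields $\|\xi_n\|^2\geq Cn^{-c'/\sin q_0}$, with $C>0$, for every $c'>c$. This is compatible with Eq.~(\ref{weighted}) only if $c'>(2m-1)\sin q_0$, which proves Eq.~(\ref{bound}).

\subsection{A lattice that approaches the bound}

At $E_0=0$ the constant in Eq.~(\ref{bound}) is optimal for every $m$, even among lattices with a real spectrum. Let $\mu>1/2$ not be a half-odd integer, and take
\begin{equation}
\kappa_n^2=\frac{4[n+(-1)^n\mu]^2-1}{4n^2-1},\qquad V_n=0 .
\label{sharp}
\end{equation}
These are the recurrence coefficients of generalized Chebyshev polynomials \cite{Chihara} with a shifted index. Exactly two couplings are imaginary, and $c=2\mu$.

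With $\nu=n+1/2$, consider the operator
\begin{equation}
(\tilde\cH\psi)_n=\psi_{n+1}+\psi_{n-1}-\frac{(-1)^n\mu}{\nu}(\psi_{n+1}-\psi_{n-1}).
\end{equation}
Its two hopping amplitudes on a bond have product $\kappa_n^2$ and ratio $1+O(n^{-2})$. It is therefore related to $\cH$ by a bounded diagonal similarity with a bounded inverse.

Suppose that $\tilde\cH\psi=E\psi$, with $\psi$ normalizable and $E$ off the band. Let $f_+(\theta)$ and $f_-(\theta)$ be the sums of $\psi_ne^{i\nu\theta}$ over even and odd $n$. With $x=2\cos\theta$, multiplication of the equation by $\nu$ gives
\begin{equation}
\frac{d}{d\theta}\,(xf_\mp-Ef_\pm)=\pm2\mu\sin\theta\,f_\mp .
\end{equation}
Since $x^2\neq E^2$, this is the pullback of a regular linear system in the variable $x\in[-2,2]$. Its solutions are functions of $\cos\theta$ and have period $2\pi$. But $f_\pm(\theta+2\pi)=-f_\pm(\theta)$, because $\nu$ is a half-odd integer. Thus $\psi=0$, and the spectrum is exactly the band.

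The chain is built from
\begin{equation}
F_\varrho(\nu)=\left[\Gamma\Big(1+\frac{\varrho+\nu}2\Big)\Gamma\Big(1+\frac{\varrho-\nu}2\Big)\right]^{-1},
\end{equation}
which satisfies $F_\varrho(\nu\pm1)=\frac12(\varrho+1\mp\nu)F_{\varrho+1}(\nu)$. Let $\chi^{(k)}_n=F_{\mu-1-k}(\nu)$ for even $n-k$, and $\chi^{(k)}_n=0$ otherwise. Then $\chi^{(0)}\neq0$ and
\begin{equation}
\tilde\cH\chi^{(k)}=\big[\mu-k-(-1)^k\mu\big]\chi^{(k-1)} .
\end{equation}
The bracket vanishes for $k=0$ and is nonzero for $0<k<2\mu$. The reflection and Stirling formulas give $\chi_n^{(k)}=O(|n|^{k-\mu})$, so $\chi^{(k)}$ is normalizable for $k<\mu-1/2$. Order $m$ is thus reached for $\mu$ just above $m-1/2$, that is, with $c$ arbitrarily close to $2m-1$.

\section{An exceptional point of infinite order}

If the couplings are real and only finitely many $V_n$ are nonreal, every energy inside the band has finite order, however slowly the defect decays (Appendix~D). The construction of Sec.~II thus exhausts the orders available in that class. One imaginary coupling removes the restriction.

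Infinite Jordan blocks have been discussed for matrix models \cite{Smilga}, and the idea of producing singularities of infinite order by prescribing the spectral data goes back to Pavlov \cite{Pavlov}. Here the whole chain is normalizable and the spectrum is real.

For $E_0=2\cos q_0$ inside the band we set
\begin{equation}
s=\frac{1-z^2}{1-E_0z+z^2},\qquad F(E)=\frac1z\,e^{2-s-\sqrt s}.
\end{equation}
For $|z|<1$ one has $\Re s>0$, so that $|zF|\leq e^{2-\sqrt{|s|/2}}$. The function $F$ has no zeros off the band, is real on the rest of the real axis, and is continuous up to both rims. It vanishes faster than any power at $E_0$, and $F-E$ is bounded at infinity. Cauchy's formula gives
\begin{equation}
F=E-V_0-\int\frac{d\sigma_R(x)}{E-x}+\int\frac{d\sigma_L(x)}{E-x},
\label{FE}
\end{equation}
with $V_0$ real and
\begin{equation}
d\sigma_L=\frac{2|F|}\pi\,dx,\qquad d\sigma_R=\frac{2|F|+\Im F}\pi\,dx,
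\end{equation}
where $F$ is taken on the upper rim.

Both measures are positive. After normalization they define Hermitian arms on $n\leq-1$ and $n\geq1$. Rakhmanov's theorem \cite{Rakh} states that a measure supported on $[-2,2]$, with a density that is positive almost everywhere, has $\kappa_n\to1$ and $V_n\to0$. It applies to both arms. We join them to the site $n=0$, of energy $V_0$, by
\begin{equation}
\kappa_1^2=\int d\sigma_R,\qquad\kappa_0^2=-\int d\sigma_L .
\end{equation}
The only nonreal parameter is $\kappa_0$. Elimination of the arms gives $G_{00}=1/F$, so the spectrum is exactly the band. Equation (\ref{Psi}) holds with $\Psi_0=1$ and with $F$ in place of $D$. Since $F$ and both densities vanish to all orders at $E_0$, Appendix~A gives an infinite chain of normalizable states.

The instability is now faster than any power:
\begin{equation}
\limsup_{t\to\infty}\frac{\ln\|e^{-it\cH}\|}{\sqrt t}=\sqrt{8\sin q_0}.
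\label{stretch}
\end{equation}
Indeed, at distance $\epsilon$ from the band $|s|\leq[2\sin q_0+o(1)]/\epsilon$. The norm of the resolvent is at most $C\epsilon^{-2}(1+1/|F|)$, and hence at most $\exp\{[2\sin q_0+o(1)]/\epsilon\}$. The contour integral (\ref{contour}) with $\epsilon^2=2\sin q_0/t$ gives the upper bound. Conversely, $\ln|G_{00}(E_0+i\epsilon)|=[2\sin q_0+o(1)]/\epsilon$. A bound $\|e^{-it\cH}\|\leq Ce^{\eta\sqrt t}$ gives, by Laplace transformation, $\ln|G_{00}|\leq[\eta^2/4+o(1)]/\epsilon$. Thus $\eta^2\geq8\sin q_0$.

The exponent $1/2$ is the largest possible for a lattice with a real spectrum and finitely many nonreal parameters. This follows from a standard argument on perturbation determinants \cite{GK}. Write $\cH=\cH_h+B$, with $\cH_h$ Hermitian and $B$ acting on finitely many sites. The determinant $\Delta=\det[1-B(E-\cH_h)^{-1}]$ has no zeros for $\Im E>0$. It is a polynomial in Cauchy transforms of finite measures, and hence a ratio of bounded analytic functions. Therefore $\ln|\Delta|$ is a difference of two positive harmonic functions \cite{Duren}, and Harnack's inequality gives $\ln|\Delta|\geq-C/\Im E$ on bounded sets. By Cramer's rule the resolvent is at most $e^{C'/\Im E}$ there. A contour passing at height $t^{-1/2}$ above the spectrum gives $\|e^{-it\cH}\|\leq e^{C''\sqrt t}$ for $t\geq1$.

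\section{Conclusions}

The EP in the continuum of Ref.~\cite{LDV} is the lowest member of a hierarchy. With real couplings and finitely many amplifying or lossy waveguides, the attainable orders are exactly the finite ones. One gain-loss pair realizes all of them at prescribed energies, with a real spectrum and the growth law $t^{2m-1}$. Invisible defects do the same with complex couplings. The cost of the order lies in the tail of the defect, as expressed by Eq.~(\ref{bound}). A single imaginary coupling allows infinite order and stretched-exponential growth.

Two questions remain open. We have shown that the constant in Eq.~(\ref{bound}) is optimal only at the band center, and we have obtained invisibility only with complex couplings. All the results refer to infinite, exactly tuned lattices.

\appendix

\section{Semi-infinite Hermitian arms}

\subsection{Normalizable chains}

In the spectral representation $L^2(\sigma)$ of an arm, $J$ is multiplication by $x$ and $\kappa_2|2\rangle$ is the constant $1$. With $\delta=E-E_0$, the vector $\kappa_2(E-J)^{-1}|2\rangle$ is
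\begin{equation}
\frac1{E-x}=-\sum_{k=0}^{m-1}\frac{\delta^k}{(x-E_0)^{k+1}}+\frac{\delta^m}{(x-E_0)^m(E-x)} .
\end{equation}
Assume that $\int(x-E_0)^{-2m}d\sigma<\infty$. For imaginary $\delta\to0$, dominated convergence shows that the last term has norm $o(|\delta|^{m-1})$. Hence $\Psi=\sum_{k<m}\delta^k\omega^{(k)}+o(|\delta|^{m-1})$ in norm. If also $D=O(\delta^m)$, comparison of powers in Eq.~(\ref{Psi}) gives Eq.~(\ref{chain}).

Conversely, on the arm any normalizable chain obeys $(x-E_0)\hat\omega^{(k)}=\hat\omega^{(k-1)}-\omega_1^{(k)}$, so that
\begin{equation}
\hat\omega^{(k)}(x)=-\sum_{i=0}^k\omega_1^{(i)}(x-E_0)^{i-k-1}.
\label{hat}
\end{equation}
If $\omega_1^{(0)}\neq0$ and the density vanishes to order exactly $2m$, then $\hat\omega^{(m)}$ is not square integrable. The order is therefore $m$.

\subsection{Decay of the couplings}

Call a function admissible if it has the form $c_1E+c_0-wG(E)$, with $c_1\geq0$, $c_0$ real and $w>0$. Here $G$ is the end-site Green function of a semi-infinite Hermitian lattice with positive couplings and $O(1/n)$ defects. The seed $(E-z)/a$ is admissible, since $z$ is the Green function of the uniform arm.

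Admissibility is preserved by real shifts and positive factors. It is also preserved by $h\to-1/h$. For $c_1>0$ this map adds a site. For $c_1=0$ and $c_0\neq0$ it shifts the energy of the end site by $w/c_0$. For $c_1=c_0=0$ it removes a site. Hence all real M\"obius maps of positive determinant preserve admissibility.

The only other operation in Eq.~(\ref{step}) adds an atom at $E_j$, of some weight $w'>0$, to the normalized measure of $G$. Label the end site by $1$. Let $p_n$ be the solution at $E_j$ with $p_0=0$ and $p_1=1$, and let $\tau_n=1+w'\sum_{k=1}^np_k^2$. The double commutation formulas \cite{GT} give the new lattice as
\begin{align}
\tilde\kappa_n^2&=\kappa_n^2\,\tau_n\tau_{n-2}/\tau_{n-1}^2,\label{atom}\\
\tilde V_n&=V_n+w'\Big(\frac{\kappa_{n+1}p_np_{n+1}}{\tau_n}-\frac{\kappa_np_{n-1}p_n}{\tau_{n-1}}\Big).\nonumber
\end{align}
By Eq.~(\ref{pruefer}), which holds for any nonzero solution, $p_k^2+p_{k+1}^2$ varies by a bounded factor for $n/2\leq k\leq n$. Thus $(p_{n-1}^2+p_n^2+p_{n+1}^2)/\tau_{n-2}=O(1/n)$, and the corrections are $O(1/n)$. Hence $h$ in Eq.~(\ref{UW}) is admissible, which is property (i).

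\section{Matrix Darboux transformation}

The identity
\begin{equation}
AS_n-S_nA^T=u_{n+1}u_n^T-u_nu_{n+1}^T
\label{sylv}
\end{equation}
holds at $n=0$ because $A\Lambda=\Lambda A^T$ and $Au_0=2u_1$. The two sides have equal increments, so it holds for all $n$. The rank-one update formula gives $r_n=1+u_n^T\phi_n$ and
\begin{gather}
S_{n-1}^{-1}-S_n^{-1}=\phi_n\phi_n^T/r_n,\qquad S_n^{-1}u_n=\phi_n/r_n,\label{update}\\
S_{n-1}^{-1}u_{n+1}=\phi_{n+1}+\alpha_{n+1}\phi_n .\nonumber
\end{gather}
Multiply Eq.~(\ref{sylv}), taken at $n-1$, by $S_{n-1}^{-1}$ on both sides and apply it to $u_n$. The result is
\begin{equation}
(\mathcal L\phi)_n\equiv\phi_{n+1}+V_n\phi_n+\frac{r_n}{r_{n-1}}\phi_{n-1}=A^T\phi_n .
\label{Lphi}
\end{equation}
Thus $\omega_n=\phi_n/\sqrt{r_n}$ satisfies $\cH\omega=A^T\omega$. Its components $(j,k)$, taken in order of decreasing $k$, form a chain at $E_j$.

Next let $w_n=(E-A)^{-1}(u_nz^{n+1}-u_{n+1}z^n)$, so that $w_n-w_{n-1}=u_nz^n$. Let $f_n=z^n-\phi_n^Tw_{n-1}$. Then
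\begin{align*}
f_{n+1}&=z^{n+1}-\alpha_{n+1}z^n-\phi_{n+1}^Tw_{n-1},\\
f_{n-1}&=r_{n-1}z^{n-1}-\phi_{n-1}^Tw_{n-1},
\end{align*}
and Eq.~(\ref{Lphi}) gives
\begin{equation*}
(\mathcal Lf)_n=z^{n+1}-\alpha_nz^n+r_nz^{n-1}-\phi_n^TAw_{n-1}=Ef_n .
\end{equation*}
Hence $\psi_n(z)=f_n/\sqrt{r_n}$ solves $\cH\psi=E\psi$, and so does $\psi_n(1/z)$.

For large $n$, with $E_j=2\cos q_j$,
\begin{equation*}
u_n^{(j,k)}=c_{jk}\,n^k\cos(nq_j+k\pi/2)+O(n^{k-1}),
\end{equation*}
where $c_{jk}$ is real and nonzero. Divide the $(jk,j'k')$ entry of $S_n$ by $n^{k+k'+1}$. As $n\to\infty$ the matrix converges to a block-diagonal limit with entries
\begin{equation}
\frac{c_{jk}c_{jk'}\cos[(k-k')\pi/2]}{2(k+k'+1)} .
\end{equation}
Each block is the real part of the Gram matrix of the functions $c_{jk}(ix)^k/\sqrt2$ on $(0,1)$, and is therefore positive definite. The limit $n\to-\infty$ follows from $S_{-n-1}=-S_n^*$. Thus $\phi_n^{(j,k)}=O(|n|^{-k-1})$, and $r_n-1$ and $\alpha_n$ are $O(1/|n|)$. This proves (i) and shows that the chains are normalizable.

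By Eq.~(\ref{update}), $\sum_{l>n}\omega_l\omega_l^T=S_n^{-1}$. For the BIC, which is the component $k=m_j-1$, this sum is asymptotic to a positive multiple of $n^{1-2m_j}$. The BIC is therefore nonzero, and it violates Eq.~(\ref{weighted}) for $m=m_j+1$. This proves (iii).

Let $m=\max m_j$ and $d=\min_j|E-E_j|$. Since $A$ is lower triangular, the same estimates give
\begin{equation}
|z^{\mp n}\psi_n(z^{\pm1})-1|\leq\frac{Cd^{-m}}{1+|n|}
\label{jost}
\end{equation}
on bounded sets of $E$. This proves invisibility. It also proves (ii), because off the band the two solutions grow at opposite ends. The Green function is
\begin{equation}
G_{nn'}=\frac{\psi_n(z)\psi_{n'}(1/z)}{1/z-z},\qquad n\geq n'.
\label{Ginv}
\end{equation}
As $E\to E_j$, the product $(E-E_j)^{m_j}\psi_n$ tends to $\pm i\sin q_j\,\omega_n^{(j,m_j-1)}$. Hence $G_{nn}$ has a pole of order exactly $2m_j$ at any site where the BIC does not vanish.

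\section{Growth of the propagator}

We use
\begin{equation}
e^{-it\cH}=\frac1{2\pi i}\oint e^{-iEt}(E-\cH)^{-1}dE,
\label{contour}
\end{equation}
on a contour at distance $\epsilon$ from the band. For small $\epsilon$, the lattices of Secs.~II and III both satisfy
\begin{equation}
\|(E-\cH)^{-1}\|\leq C\big(d^{-2m}+d^{2-2m}/\epsilon\big).
\label{res}
\end{equation}

For Sec.~II, the resolvent is that of the two arms, of norm at most $1/\epsilon$, plus $\sum G_{ik}v_iv_k^T$ over the three central sites. Here $v_0=|0\rangle$, and $v_{\pm1}$ is $|\pm1\rangle$ continued into its arm. Equation (\ref{D}) gives $|G_{ik}|\leq Cd^{-2m}$. The density (\ref{density}) is at most $Cd(x)^2$, and $d(x)\leq d(E)+|E-x|$. Hence
\begin{equation*}
\|v_{\pm1}\|^2=1+\int\frac{d\sigma}{|E-x|^2}\leq C(1+d^2/\epsilon),
\end{equation*}
which gives Eq.~(\ref{res}).

For Sec.~III, let $\delta=1-|z|$. The kernel $|z|^{|n-n'|}$ has norm at most $2/\delta$. With one factor $1/(1+|n|)$ its Hilbert-Schmidt norm is $O(\delta^{-1/2})$, and with such a factor on both sides it is $O(1)$. Equations (\ref{jost}) and (\ref{Ginv}) then bound the resolvent by $C(\delta^{-1}+d^{-2m})/|1/z-z|$. This implies Eq.~(\ref{res}), because $\epsilon\leq C\delta|1/z-z|$ and $d$ is bounded below near the band edges.

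Inserting Eq.~(\ref{res}) into Eq.~(\ref{contour}) with $\epsilon=1/t$ gives the upper bound in Eq.~(\ref{growth}).

For the lower bound, choose $j$ with $m_j=m$ and a site $n$ where $G_{nn}$ has a pole of order $2m$. Put $P(E)=\prod_{i\neq j}(E-E_i)^{2m_i}$. The amplitude $\langle n|e^{-it\cH}P(\cH)|n\rangle$ is the contour integral of $e^{-iEt}PG_{nn}/(2\pi i)$. For $0<|z|\leq1$, the rational function $PG_{nn}\,dE/dz$ has poles only at $z=e^{\pm iq_j}$. We move the contour onto the unit circle and let it pass both poles on the side where $\Im E<0$. The remaining integral is $O(1)$ for $t>0$. The pole on the upper rim has been crossed, and it contributes the residue of $e^{-iEt}PG_{nn}$. This residue is $e^{-iE_jt}$ times a polynomial of degree exactly $2m-1$, which proves the lower bound.

\section{Constraints on a normalizable chain}

\subsection{Decay of the bound state}

Assume $c<\infty$. Let $\ell$ be multiplication by $\ell_n=\min(1+|n|,N)$, and put $X_k=\|\ell^{m-1-k}\omega^{(k)}\|$ and $X_{-1}=0$. For $k\leq m-2$ and $p=m-1-k$, Eq.~(\ref{chain}) gives
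\begin{align*}
X_k^2&=\langle\ell^{2p}\omega^{(k)}|(\cH-E_0)\omega^{(k+1)}\rangle\\
&=\langle\ell^{2p}\omega^{(k-1)}+Z\omega^{(k)}|\omega^{(k+1)}\rangle,
\end{align*}
where $Z=\cH^\dagger\ell^{2p}-\ell^{2p}\cH$ and $\omega^{(-1)}=0$. We have $|\ell_{n+1}-\ell_n|\leq1$, and the imaginary parts of $\kappa_n$ and $V_n$ are at most $C/\ell_n$. The entries of the tridiagonal matrix $Z$ are therefore at most $C\ell_n^{2p-1}$, with $C$ independent of $N$. The Cauchy-Schwarz inequality yields
\begin{equation}
X_k^2\leq(X_{k-1}+CX_k)X_{k+1}.
\end{equation}
By induction $X_k\leq C_kX_{k+1}$, so that $X_0\leq C\|\omega^{(m-1)}\|$ uniformly in $N$. The limit $N\to\infty$ gives Eq.~(\ref{weighted}).

\subsection{Finite order for real couplings}

Let the couplings be real, and let finitely many $V_n$, but at least one, be nonreal. (The Hermitian case is immediate.) Suppose that $E_0$ has infinite order. Since the BIC is unique, $\cH-E_0$ maps $\ker(\cH-E_0)^{k+1}$ onto $\ker(\cH-E_0)^k$, and there is an infinite chain. The formal series $\Omega_n=\sum_k\omega_n^{(k)}\delta^k$ solves the lattice equation with $E=E_0+\delta$.

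Let $l$ be the leftmost site with $\Im V_l\neq0$. Choose a site $r$ to the right of all the non-Hermitian ones, with $\omega^{(0)}_r\neq0$. After division by $\Omega_r$ we may assume $\Omega_r=1$. Equation (\ref{hat}), applied to the arm $n>r$, shows that
\begin{equation}
X\equiv\kappa_{r+1}\Omega_{r+1}=-\sum_k\delta^k\int\frac{d\sigma(x)}{(x-E_0)^{k+1}}
\end{equation}
has real coefficients.

Let $\bar\Omega$ be the series with conjugate coefficients. The Wronskian of $\Omega$ and $\bar\Omega$ is constant on the left arm, and each of its coefficients tends to zero at $-\infty$. Hence
\begin{equation}
\Omega_{l-1}\bar\Omega_l=\bar\Omega_{l-1}\Omega_l .
\end{equation}
Running the recurrence from $r$ down to $l-1$ turns this into a polynomial equation in $\delta$ and $X$. The polynomial is not identically zero, because for $X=0$ and large real $E$ the ratio $\kappa_l\Omega_{l-1}/\Omega_l=E-V_l+O(1/E)$ is not real.

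By Puiseux's theorem, a formal power series that solves a nontrivial polynomial equation converges. Thus $\int(x-E_0)^{-2k}d\sigma\leq C^k$ for all $k\geq1$, and $\sigma$ vanishes near $E_0$. This is impossible, since $E_0$ belongs to the essential spectrum of the arm.

\begin{thebibliography}{99}
\bibitem{Bender} C. M. Bender, Rep. Prog. Phys. {\bf 70}, 947 (2007).
\bibitem{Heiss} W. D. Heiss, J. Phys. A {\bf 37}, 2455 (2004).
\bibitem{vNW} J. von Neumann and E. Wigner, Phys. Z. {\bf 30}, 465 (1929).
\bibitem{LDV} S. Longhi and G. Della Valle, {\it Optical lattices with exceptional points in the continuum}, arXiv:1402.3764.
\bibitem{L14} S. Longhi, {\it Bound states in the continuum in $\PT$-symmetric optical lattices}, arXiv:1402.3761.
\bibitem{L16} S. Longhi, {\it Non-Hermitian tight-binding network engineering}, arXiv:1601.03499.
\bibitem{AS} A. A. Andrianov and A. V. Sokolov, SIGMA {\bf 7}, 111 (2011).
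\bibitem{CJP} F. Correa, V. Jakubsk\'y, and M. S. Plyushchay, {\it $PT$-symmetric invisible defects and confluent Darboux-Crum transformations}, arXiv:1506.00991.
\bibitem{Canos} A. Can\'os Valero {\it et al.}, {\it Exceptional bound states in the continuum}, arXiv:2309.01501.
\bibitem{Wu} S. Wu, R. Dong, N. Solodovchenko, D. Mao, A. Bogdanov, and Y. Li, {\it Experimental observation of exceptional bound states in the continuum}, arXiv:2609.13086.
\bibitem{Liu} W. Liu, {\it Criteria for embedded eigenvalues for discrete Schr\"odinger operators}, Int. Math. Res. Not. {\bf 2021}, 15803 (2021).
\bibitem{CLL} J. Chu, W. Liu, and K. Lyu, {\it Optimal bounds for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators with decaying potentials}, arXiv:2609.03224.
\bibitem{Teschl} G. Teschl, {\it Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, Providence, 2000).
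\bibitem{GGH} S. Garmon, M. Gianfreda, and N. Hatano, {\it Bound states, scattering states and resonant states in $\PT$-symmetric open quantum systems}, arXiv:1505.04267.
\bibitem{Sakh} B. Fritzsche, B. Kirstein, I. Ya. Roitberg, and A. L. Sakhnovich, {\it Continuous and discrete dynamical Schr\"odinger systems: explicit solutions}, arXiv:1701.08011.
\bibitem{SM} A. A. Stahlhofen and V. B. Matveev, J. Phys. A {\bf 28}, 1957 (1995).
\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. {\bf 194}, 1 (1998).
\bibitem{Chihara} T. S. Chihara, {\it An Introduction to Orthogonal Polynomials} (Gordon and Breach, New York, 1978).
\bibitem{Smilga} A. V. Smilga, {\it Exceptional points of infinite order give a continuous spectrum}, arXiv:1409.8450.
\bibitem{Pavlov} B. S. Pavlov, {\it The nonself-adjoint Schr\"odinger operator II}, in {\it Topics in Mathematical Physics}, Vol. 2 (Consultants Bureau, New York, 1968).
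\bibitem{Rakh} E. A. Rakhmanov, Math. USSR Sb. {\bf 46}, 105 (1983).
\bibitem{GK} I. C. Gohberg and M. G. Krein, {\it Introduction to the Theory of Linear Nonselfadjoint Operators} (AMS, Providence, 1969).
\bibitem{Duren} P. L. Duren, {\it Theory of $H^p$ Spaces} (Academic Press, New York, 1970).
\bibitem{GT} F. Gesztesy and G. Teschl, J. Differential Equations {\bf 128}, 252 (1996).
\end{thebibliography}

\end{document}
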